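# Exact and adaptive minimax rates for conformal highest-density sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohn (2026) determined, up to logarithmic factors and for known smoothness, how closely a predictive set can match the coverage and the geometry of the conditional highest-density set. We remove both qualifications. A single conformal procedure without tuning parameters attains, for every Hölder exponent $\beta\ge1$, the exact minimax rates of the integrated coverage error, the uniform coverage error, the excess mass and the symmetric difference. When the margin condition carries a logarithmic factor, new lower bounds show that the last two rates carry it too, unless the response is univariate and $\beta>1$. We also treat the shape loss of procedures that may choose their coverage within a fixed window, a problem left open in that work. Its minimax rate is the squared density rate when the response has dimension at least two. For a univariate response and $\beta>1$, it is smaller by a power of $\log n$, which we identify.

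## 1. Introduction

The ideal predictive set at a covariate value $x$ is the super-level set
$$\mathsf C^\star(x)=\{y:\mathsf p(y\mid x)\ge t_\star(x)\}$$
of the conditional density that has conditional probability $\gamma_\star=1-\alpha$. No set of this probability has smaller volume. Ohn (2026) developed a minimax theory for approximating it. That work separates the coverage error of a predictive set from its excess mass, bounds both from below, and introduces two-stage calibration, which regresses the coverage of candidate sets on the covariate.

The bandwidths used there depend on the smoothness, and the upper and lower bounds differ by powers of $\log n$ except for the uniform coverage error. Adaptation is posed there as an open problem, as is a lower bound for the shape loss that does not presuppose accurate coverage. We close the logarithmic gaps and address both problems.

**Exact rates.** Let the conditional density be $\beta$-Hölder, let $d=d_X+d_Y$ be the total dimension, and put
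$$s_n:=n^{-\frac{\beta}{2\beta+d}},\quad \zeta_n:=\Big(\frac{\log n}n\Big)^{\frac\beta{2\beta+d}},\quad r_n:=n^{-\frac\beta{2\beta+d_X}},\quad\rho_n:=\Big(\frac{\log n}n\Big)^{\frac\beta{2\beta+d_X}}.$$
The margin condition involves a factor $\mathfrak L(\epsilon)$, equal either to $1$ or to $1+\log_+(1/\epsilon)$. Let $\mathfrak L_n:=1$ if $d_Y=1<\beta$, and $\mathfrak L_n:=\mathfrak L(s_n)$ otherwise. Let
$$\psi_n:=s_n^2\,(\log n)^{-\min\{2\beta,d\}/(2\beta+d)}.$$
In the following table, all losses but the second are integrated over the covariate. As in Ohn (2026), the two coverage rates refer to procedures whose volume is accurate up to a constant.

| Loss | Previous lower bound | Previous upper bound | Minimax rate |
|---|---|---|---|
| Coverage error | $r_n$ | $\rho_n$ | $r_n$ |
| Uniform coverage error | $\rho_n$ | $\rho_n$ | $\rho_n$ |
| Excess mass | $s_n^2$ | $\zeta_n^2\mathfrak L(\zeta_n)$ | $s_n^2\mathfrak L_n$ |
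| Symmetric difference | $s_n$ | $\zeta_n\mathfrak L(\zeta_n)$ | $s_n\mathfrak L_n$ |
| Shape loss, $d_Y\ge2$ | open | $\zeta_n^2\mathfrak L(\zeta_n)$ | $s_n^2$ |
| Shape loss, $d_Y=1<\beta$, $2\beta\ne d$ | open | $\zeta_n^2\mathfrak L(\zeta_n)$ | $\psi_n$ |

**Adaptive two-stage calibration.** One procedure attains the first four rates simultaneously (Theorems 4.1 and 4.2). It uses neither $\beta$, nor $\mathfrak L$, nor any constant of the assumptions, and it has finite-sample marginal coverage.

The main obstacle is that the excess mass depends on the density error only near an unknown surface. Accuracy in a global $L^q$ norm does not give the optimal rate (Ohn, 2026, Section 7), and selection in sup-norm costs a logarithm. We select the resolution in weighted $L^6$ norms, whose weights locate the surface through the ranks of an independent pilot estimate. The integrated and uniform errors also call for different resolutions, and a clipping step reconciles them.

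**Shape loss.** The shape loss compares a set with the smallest set of the same coverage. A procedure can therefore look for a level at which the data happen to be unusually informative. For $d_Y\ge2$ this gains only a constant, because every level set meets many independent parts of the sample. For $d_Y=1<\beta$, a level set consists of boundedly many points, and the gain is a power of $\log n$ (Theorems 5.1 and 5.2).

**Related work.** Conformal highest-density sets were studied by Lei and Wasserman (2014) and Izbicki et al. (2022). Recent work on conditional coverage includes Laplante (2026) and Min et al. (2026). Our model, our losses, the two-stage score and the exchange of mirrored bumps in Appendix B are taken from Ohn (2026).

For a fixed level and known smoothness, Audibert and Tsybakov (2007) and Rigollet and Vert (2009) avoid logarithms by combining pointwise concentration with a margin condition, as we do. Singh et al. (2009) adapt in Hausdorff distance. Lecué (2007) adapts in classification by aggregation. For margin exponent one, the remainder in that oracle inequality is at least $n^{-2/3}$, which exceeds $s_n^2$ when $\beta>d$.

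Our selection rule is a form of the method of Lepski (1991). Simultaneous global and local optimality is known for block thresholding (Cai, 1999). The shape lower bound applies the argument of the van Trees inequality (Gill and Levit, 1995) to the posterior; see Routtenberg and Tong (2016) for related bounds after selection. The matching upper bound uses the principle that a random exponential tilt has small variance on average, which is familiar from statistical mechanics and measure decompositions (Eldan, 2020).

**Notation.** We write $\lambda$ for Lebesgue measure and $\mathsf P_x$ for the law of $Y$ given $X=x$. The constants $c,C>0$, those implied by $\lesssim$, and the meaning of "large $n$" depend only on $\alpha$, the domains and the constants of the assumptions.

**Organization.** Section 2 fixes the setting, and Section 3 gives lower bounds. Section 4 presents the adaptive procedure, and Section 5 treats the shape loss. Section 6 lists what remains open. The proofs are in the appendices.

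## 2. Setting and assumptions

### 2.1. Oracle sets and regularity conditions

We observe $n$ independent copies of $(X,Y)\in\mathcal X\times\mathcal Y$, where $\mathcal X\subset\mathbb R^{d_X}$ and $\mathcal Y\subset\mathbb R^{d_Y}$ is a compact box. Put
$$G_x(t):=\mathsf P_x\{\mathsf p(Y\mid x)\ge t\},\qquad t_\gamma(x):=\sup\{t:G_x(t)\ge\gamma\},$$
and $\mathsf C^\star_\gamma(x):=\{\mathsf p(\cdot\mid x)\ge t_\gamma(x)\}$. For $\gamma=\gamma_\star$ we write $t_\star$ and $\mathsf C^\star$. The class $\mathcal H^\beta(L)$ consists of the functions whose derivatives up to order $\lceil\beta\rceil-1$ are bounded by $L$, those of the top order being Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$.

**Assumption 2.1 (Smoothness).** $\mathsf p\in\mathcal H^\beta(L)$ on $\mathcal X\times\mathcal Y$ for some $\beta\ge1$, and $\mathsf p\le\mathsf p_{\max}$.

**Assumption 2.2 (Margin).** There are $\varepsilon_0,c_m,C_m>0$ and $a\in(0,1)$ such that, for all $x$, $|t-t_\star(x)|\le\varepsilon_0$ and $0<\epsilon\le\varepsilon_0$,
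$$\lambda\{y:|\mathsf p(y\mid x)-t|\le\epsilon\}\le C_m\epsilon\,\mathfrak L(\epsilon),\tag{2.1}$$
and $\mathsf p(Y\mid x)$ falls in each of $[t+a\epsilon,t+\epsilon)$ and $(t-\epsilon,t-a\epsilon]$ with $\mathsf P_x$-probability at least $c_m\epsilon$.

**Assumption 2.3 (Design).** The analysis set $\mathcal X_0$ is a convex body. Its $2\delta_0$-neighborhood lies in $\mathcal X$, and there $X$ has a density between $f_{\min}>0$ and $L$.

These are the assumptions of Ohn (2026), without the Lipschitz condition on the design density. Let $c_0:=c_m\varepsilon_0/8$, and call $[\gamma_\star-c_0,\gamma_\star+c_0]$ the *window*. By Lemma B.1 of that paper and the display preceding it, Assumption 2.2 implies
$$t_\star>\varepsilon_0,\qquad G_x(t_\gamma)=\gamma,\qquad|t_\gamma-t_\star|\le\frac{\varepsilon_0}4,\qquad G_x(s)-G_x(s')\ge\frac{c_m}2(s'-s)\tag{2.2}$$
for $\gamma$ in the window and $t_\star-\varepsilon_0\le s<s'\le t_\star+\varepsilon_0$. The next lemma explains the exception in the definition of $\mathfrak L_n$.

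**Lemma 2.4 (Univariate response).** *Let $d_Y=1<\beta$, and let Assumptions 2.1 and 2.2 hold. Then $|\partial_y\mathsf p(y\mid x)|\ge c$ whenever $|\mathsf p(y\mid x)-t_\star(x)|\le\varepsilon_0$. Moreover, the left side of (2.1) is at most $C\epsilon$ if $|t-t_\star(x)|\le\varepsilon_0/4$ and $\epsilon\le\varepsilon_0/4$.*

### 2.2. Losses

A predictive set $\widehat{\mathsf C}$ is a jointly measurable, possibly randomized function of the sample. Its conditional coverage is $\hat\gamma(x):=\mathsf P_x(\widehat{\mathsf C}(x))$. At a fixed $x$, let
$$D_t(A):=\int_{A\triangle\{\mathsf p(\cdot\mid x)\ge t\}}|\mathsf p(y\mid x)-t|\,dy.$$
The *excess mass* is $\mathcal E(A):=D_{t_\star}(A)/t_\star$. The *shape loss* is $\mathcal S(A):=\lambda(A)-\lambda(\mathsf C^\star_\gamma)$ if $\gamma:=\mathsf P_x(A)$ is in the window, and $\mathcal S(A):=\mathcal E(A)$ otherwise. Since $D_t(A)-D_t(B)=\int_A(t-\mathsf p)-\int_B(t-\mathsf p)$, in the window we have
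$$\mathcal S(A)=D_{t_\gamma}(A)/t_\gamma\le D_t(A)/t\qquad\text{for all }t>0.\tag{2.3}$$

## 3. Lower bounds for excess mass and symmetric difference

**Assumption 3.1 (Regularity for the lower bounds).** $X$ is uniform on $[0,1]^{d_X}$, the set $\mathcal X_0$ is an axis-parallel cube, and $f_{\min}\le1$. The constants $L,\mathsf p_{\max},C_m$ lie above, and $\varepsilon_0,c_m/(1-a)$ below, positive thresholds that depend only on $\alpha,\beta,d_X$ and $\mathcal Y$.

The thresholds serve only to make the class contain the densities constructed below. We take them at least as restrictive as those of Ohn (2026, Assumption 4.1). Let $\mathcal P_\beta$ be the class of laws satisfying Assumptions 2.1–2.3 and 3.1. For a loss $\ell$, let
$$\mathcal R_n(\ell):=\inf_{\widehat{\mathsf C}}\sup_{\mathsf P\in\mathcal P_\beta}\mathbb E\int_{\mathcal X_0}\ell(\widehat{\mathsf C}(x))\,dx.$$
We write $\ell=\triangle$ for the loss $\lambda(\widehat{\mathsf C}(x)\triangle\mathsf C^\star(x))$.

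Theorem 4.2 of Ohn (2026) gives $\mathcal R_n(\mathcal E)\gtrsim s_n^2$ and $\mathcal R_n(\triangle)\gtrsim s_n$. It also gives constants $c',c''>0$ such that every procedure with
$$\sup_{\mathcal P_\beta}\mathbb E\,\lambda\{x\in\mathcal X_0:\lambda(\widehat{\mathsf C}(x))-\lambda(\mathsf C^\star(x))>c'\}\le c''\tag{3.1}$$
has worst-case expected coverage error $\gtrsim r_n$ in $L^1(\mathcal X_0)$ and $\gtrsim\rho_n$ in sup-norm. The first two bounds can be raised when the margin is logarithmic.

**Theorem 3.2 (The logarithmic margin).** *Let $\mathfrak L(\epsilon)=1+\log_+(1/\epsilon)$, and let $d_Y\ge2$ or $\beta=1$. Then, for large $n$,*
$$\mathcal R_n(\mathcal E)\gtrsim s_n^2\log n,\qquad\mathcal R_n(\triangle)\gtrsim s_n\log n.$$

## 4. Adaptive two-stage calibration

### 4.1. The procedure

Let $n\ge4$. Split the sample into parts $\mathcal D_{\rm pil},\mathcal D_{\rm fit},\mathcal D_{\rm reg},\mathcal D_{\rm cal}$ of sizes at least $\lfloor n/4\rfloor$. Let $[x]$ and $[y]$ denote rounding to fixed $1/n$-nets of $\mathcal X_0$ and $\mathcal Y$, with $O(n^{d_X})$ and $O(n^{d_Y})$ points.

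**Ranks.** For a Borel ranking function $\hat a(y\mid x)$, write $\hat a_x:=\hat a(\cdot\mid[x])$ and define
$$R(x,y):=\lambda\{y':\hat a_x(y')>\hat a_x(y)\}+\lambda\{y':\hat a_x(y')=\hat a_x(y),\ y_1'\le y_1\}.$$
This is a distributional transform (Rüschendorf, 2009), with ties broken by the first coordinate. The candidate set $\mathcal U_x(v):=\{y:R(x,y)\le v\}$ therefore has volume $v$ for $0\le v\le\lambda(\mathcal Y)$. It is a super-level set of $\hat a_x$ up to ties, so it maximizes $\int_A\hat a_x$ among sets of volume $v$. Its coverage is $Q(x,v):=\mathsf P_x(\mathcal U_x(v))$.

**Linear estimates.** For $j\ge1$, let $\ell_j:=\lceil(\log_2n)/j\rceil$. On a given part of the sample, fit a polynomial of degree $\ell_j$ by least squares on the dyadic cube of side $2^{-j}$ that contains $[x]$. Let $w_{ji}(x)$ be the weights of the fitted value at $[x]$, set to zero if the Gram matrix is singular.

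Let $\Phi_j$ be the kernel of the $L^2$ projection onto piecewise polynomials of degree $\ell_j$ on the dyadic partition of $\mathcal Y$ into $2^{jd_Y}$ boxes. Define
$$\hat{\mathsf p}_j(y\mid x):=\sum_iw_{ji}(x)\Phi_j([y],Y_i),\qquad\widehat Q_j(x,v):=\sum_iw_{ji}(x)\mathbf 1\{R(x,Y_i)\le v\},$$
$$\nu_j^2:=\max_x\sum_iw_{ji}(x)^2,\qquad\kappa_j^2:=\sup_y\Phi_j(y,y).$$
We use $j\le J_D:=\max\{1,\lfloor(\log_2n)/(D+1)\rfloor\}$, where $D=d$ for the density and $D=d_X$ for the coverage.

**Norms.** Let $\tilde{\mathsf p}_j$ be the density estimates computed on $\mathcal D_{\rm pil}$, and let $\widetilde R_j$ be their ranks. Let $\tilde v_j(x)$ be the least volume at which the candidate set of $\tilde{\mathsf p}_j$ has $\tilde{\mathsf p}_j$-mass $\gamma_\star$, or $\lambda(\mathcal Y)$ if there is none. The family $\Omega$ consists of the constant $1/\lambda(\mathcal Y)$ and the weights
$$\omega_{j,b}(x,y):=\frac{b/2}{\{b+|\widetilde R_j(x,y)-\tilde v_j(x)|\}^2},\qquad j\le J_d,\quad b\in\{2^{-k}:0\le k\le\log_2n\}.$$
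Every $\omega\in\Omega$ satisfies $\int\omega(x,y)\,dy\le1$. Put
$$N_{\rm den}(g)^6:=\max_{\omega\in\Omega}\int_{\mathcal X_0}\!\int_{\mathcal Y}\frac{\omega|g|^6}{\lambda(\mathcal X_0)}\,dy\,dx,\qquad N_{\rm cov}(g)^6:=\int_{\mathcal X_0}\frac{\sup_v|g(x,v)|^6}{\lambda(\mathcal X_0)}\,dx.$$

**Selection.** Suppose we are given estimates $F_j$, a norm and thresholds $\tau_j$. Call $j$ *admissible* if $\|F_j-F_l\|\le\tau_j+\tau_l$ for all $l\ge j$. Lepski's rule returns an admissible estimate with the smallest threshold.

Now suppose we are given noise levels $\varsigma_j$ and a norm $N$. Let $F^{\rm int}$ be the output of the rule for $N$ and $\tau_j=11\varsigma_j$. Let $F^{\rm sup}$ be its output for the sup-norm and $\tau_j=4\{(d+3)\log n\}^{1/2}\varsigma_j$. With $\varkappa:=\log n/\log(n/\log n)\in[1,2]$, let
$$\hat u:=\min\big\{u\ge0:N\big((|F^{\rm int}-F^{\rm sup}|-u)_+\big)\le u^\varkappa\big\}.$$
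We denote by $\mathrm{Select}(F_j,\varsigma_j,N)$ the function $F^{\rm int}$ clipped pointwise to $[F^{\rm sup}-\hat u,F^{\rm sup}+\hat u]$.

**Algorithm 1.**

1. On $\mathcal D_{\rm pil}$, compute $\Omega$ and $\widehat M:=1+\|\tilde{\mathsf p}_{J_d}\|_\infty$.
2. On $\mathcal D_{\rm fit}$, compute $\hat{\mathsf p}:=\mathrm{Select}(\hat{\mathsf p}_j,\widehat M^{1/2}\nu_j\kappa_j,N_{\rm den})$.
3. On $\mathcal D_{\rm reg}$, with the ranks of $\hat a=\hat{\mathsf p}$, compute $\widehat Q:=\mathrm{Select}(\widehat Q_j,\nu_j,N_{\rm cov})$. The score is $\hat{\mathsf s}(x,y):=\sup_{v\le R(x,y)}\widehat Q(x,v)$.
4. Let $\hat\tau$ be the $\lceil\gamma_\star(m+1)\rceil$-th smallest score of the $m$ points of $\mathcal D_{\rm cal}$ with $X_i\in\mathcal X_0$, or $\infty$ if this index exceeds $m$.

The output is $\widehat{\mathsf C}(x):=\{y:\hat{\mathsf s}(x,y)\le\hat\tau\}$.

### 4.2. Theory of Algorithm 1

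**Theorem 4.1 (Conditional coverage).** *Run Steps 3 and 4 with any Borel ranking function fitted on $\mathcal D_{\rm pil}\cup\mathcal D_{\rm fit}$. A new observation then satisfies $\mathbb P\{Y\in\widehat{\mathsf C}(X)\mid X\in\mathcal X_0\}\ge1-\alpha$. Under Assumptions 2.1 and 2.3, with probability at least $1-Cn^{-2}$,*
$$\Big(\int_{\mathcal X_0}|\hat\gamma(x)-\gamma_\star|^6dx\Big)^{1/6}\le Cr_n,\qquad\sup_{x\in\mathcal X_0}|\hat\gamma(x)-\gamma_\star|\le C\rho_n.$$

Because of the rounding and the tie-breaking, Conditions (N) and (V) of Ohn (2026) on the ranking function are not needed.

**Theorem 4.2 (Excess mass and symmetric difference).** *Under Assumptions 2.1–2.3, the output of Algorithm 1 satisfies*
$$\mathbb E\int_{\mathcal X_0}\mathcal E(\widehat{\mathsf C}(x))\,dx\le Cs_n^2\mathfrak L_n,\qquad\mathbb E\int_{\mathcal X_0}\lambda(\widehat{\mathsf C}(x)\triangle\mathsf C^\star(x))\,dx\le Cs_n\mathfrak L_n.$$
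*Moreover, $\sup_{x\in\mathcal X_0}\mathcal E(\widehat{\mathsf C}(x))\le C\zeta_n^2\mathfrak L_n$ with probability at least $1-Cn^{-2}$.*

By Markov's inequality, Algorithm 1 satisfies (3.1) for large $n$. Together with Section 3, this gives the following.

**Corollary 4.3 (Exact adaptive rates).** *For all $\beta\ge1$, all dimensions and both choices of $\mathfrak L$,*
$$\mathcal R_n(\mathcal E)\asymp s_n^2\mathfrak L_n,\qquad\mathcal R_n(\triangle)\asymp s_n\mathfrak L_n.$$
*Among procedures satisfying (3.1), the minimax integrated and uniform coverage errors have orders $r_n$ and $\rho_n$. Algorithm 1 attains all four rates.*

## 5. Shape loss at a data-dependent level

Remark 4.3 of Ohn (2026) bounds the shape loss from below for procedures whose squared coverage error is a small multiple of $s_n^2$. The next theorem has no such restriction. It applies in particular to all procedures whose coverage lies in the window.

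**Theorem 5.1 (Lower bound).** *For all $\beta\ge1$, either $\mathfrak L$ and large $n$, we have $\mathcal R_n(\mathcal S)\gtrsim s_n^2$ if $d_Y\ge2$, and $\mathcal R_n(\mathcal S)\gtrsim\psi_n$ if $d_Y=1$.*

**Theorem 5.2 (Upper bound).** *For either $\mathfrak L$ and large $n$, the following hold.*

*(i) $\mathcal R_n(\mathcal S)\lesssim s_n^2$ for all $\beta\ge1$ and all dimensions.*

*(ii) Let $d_Y=1<\beta$. Then $\mathcal R_n(\mathcal S)\lesssim\psi_n$ if $2\beta\ne d$, and $\mathcal R_n(\mathcal S)\lesssim\psi_n(\log\log n)^3$ if $2\beta=d$.*

*The procedures attaining these bounds have coverage in the window at all $x\in\mathcal X_0$ with probability at least $1-Cn^{-2}$.*

Thus the bound $s_n^2$ extends to all procedures when $d_Y\ge2$, and its extension is false when $d_Y=1<\beta$. Unlike the rate of the excess mass, these rates do not depend on $\mathfrak L$.

## 6. Discussion

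Adaptation costs nothing in order for the four losses of Corollary 4.3. Two questions remain.

**Boundary cases of the shape loss.** For $d_Y=1$ and $2\beta=d>2$, our bounds differ by $(\log\log n)^3$. For $d_Y=\beta=1$, we prove only $\psi_n\lesssim\mathcal R_n(\mathcal S)\lesssim s_n^2$. The procedures of Theorem 5.2 also use knowledge of the class.

**Uniform excess mass.** The last bound of Theorem 4.2 recovers adaptively the uniform guarantee of Ohn (2026). We do not claim that its logarithmic factor is optimal.

## Appendix A. Proofs for Section 2

**Proof of Lemma 2.4.** Fix $x$ and put $b:=\min\{\beta,2\}-1$. The derivative $\mathsf p'=\partial_y\mathsf p$ is $b$-Hölder with constant $L$. Choose a constant $u\le\lambda(\mathcal Y)$ so small that $\epsilon:=2Lu^{1+b}\le\varepsilon_0$ and $C_m\epsilon\mathfrak L(\epsilon)<u$.

Suppose that $|\mathsf p(y_0)-t_\star|\le\varepsilon_0$ and $|\mathsf p'(y_0)|\le Lu^b$. Then $|\mathsf p-\mathsf p(y_0)|\le\epsilon$ on an interval of length $u$, which contradicts (2.1).

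For the second claim, partition $\mathcal Y$ into boundedly many intervals of length at most $\varepsilon_0/(2L)$. On each interval that meets $\{|\mathsf p-t_\star|\le\varepsilon_0/2\}$, the density is monotone with $|\mathsf p'|\ge c$. ∎

**Lemma A.1 (Stability of the level).** *Let $f$ be a density on $\mathcal Y$ and $G(s):=\int_{\{f\ge s\}}f$. Suppose that $G(\bar t)=\gamma_\star$, and that $G(s)-G(s')\ge c(s'-s)$ for $s<s'$ in a fixed neighborhood of $\bar t$. Let $\|g-f\|_\infty\le\eta$, and let $\eta,\delta$ be small.*

*(i) If $\{g>t\}\subset B\subset\{g\ge t\}$ and $|\int_Bf-\gamma_\star|\le\delta$, then $|t-\bar t|\le\eta+C\delta$.*

*(ii) If $g$ is a density, its $\gamma_\star$-level is within $C\eta$ of $\bar t$.*

*Proof.* Part (i) follows from $\{f>t+\eta\}\subset B\subset\{f\ge t-\eta\}$. Part (ii) follows from
$$G(s+\eta)-\eta\lambda(\mathcal Y)\le\int_{\{g\ge s\}}g\le G(s-\eta)+\eta\lambda(\mathcal Y).\qquad∎$$

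## Appendix B. Proof of Theorem 3.2

In all lower bounds we take $\mathcal Y=[-\frac12,\frac12]^{d_Y}$. An affine change of the coordinates affects only the constants. A *line* is a segment of $\mathcal Y$ parallel to the $y_1$-axis.

**Lemma B.1 (Membership).** *Let $f_0$ be a density with $\int_{\{f_0\ge\bar t\}}f_0=\gamma_\star$. Let $\mathsf p$ be a conditional density with $\|\mathsf p-f_0\|_\infty\le C\mu$, where $\mu\to0$. Suppose that, with constants $b,c,C>0$ depending only on $\alpha,\beta,d$:*

*(a) $f_0$ and $\mathsf p$ belong to $\mathcal H^\beta(C)$ and are at least $c$;*

*(b) $f_0$ takes both values $\bar t\pm2b$ on each line in a set of lines of measure at least $c$;*

*(c) $\lambda\{|\mathsf p(\cdot\mid x)-t|\le\epsilon\}\le C\epsilon\mathfrak L(\epsilon)$ whenever $|t-\bar t|+\epsilon\le b$.*

*Then, for large $n$, we have $|t_\star(x)-\bar t|\lesssim\mu$, and $\mathsf p$ with uniform design defines a law in $\mathcal P_\beta$.*

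*Proof.* Apply the intermediate value theorem and the Lipschitz bound on the lines of (b). Both $f_0$ and $\mathsf p(\cdot\mid x)$ then give mass at least $c(s'-s)$ to density values in any interval $(s,s')\subset[\bar t-b,\bar t+b]$. Lemma A.1(ii) locates $t_\star(x)$. Assumption 2.2 follows for $\varepsilon_0\le b/3$, $c_m\le c(1-a)$ and $C_m\ge C$. ∎

### B.1. The hypotheses

Let $h:=n^{-1/(2\beta+d)}$ and $\mu:=c_1h^\beta$, where $c_1$ is a small constant. Let $Q_j\subset\mathcal X_0$ be disjoint cubes of side $h$ with total volume at least $c$. In Section B.2 we specify a base density $f_0$, an isometric involution $T$ with $f_0\circ T=f_0$, and cubes $B_k$ of side $h$ such that all $B_k$ and $TB_k$ are disjoint subsets of $\mathcal Y$.

Let $\chi:\mathbb R^d\to[0,1]$ be a $\beta$-Hölder bump that is supported in $[-\frac12,\frac12]^d$ and equals one on $[-\frac14,\frac14]^d$. Let $\chi_{jk}$ be its rescaling to $Q_j\times B_k$. Denote the concentric cubes of half the side by $Q_j'$ and $B_k'$. For signs $\theta_{jk}$, put
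$$\mathsf p_\theta(y\mid x):=f_0(y)+\mu\sum_{j,k}\theta_{jk}\{\chi_{jk}(x,y)-\chi_{jk}(x,Ty)\}.$$
The perturbation integrates to zero in $y$ and has Hölder norm $O(c_1)$. We will verify the conditions of Lemma B.1 and the bound
$$\lambda\Big(\bigcup_kB_k'\cap\{|f_0-t|\le\mu/2\}\Big)\gtrsim\mu\log n\qquad\text{whenever }|t-\bar t|\lesssim\mu.\tag{B.1}$$

These facts imply the theorem as follows. For $x\in Q_j$, exchanging $B_k$ and $TB_k$ through $T$ preserves Lebesgue measure and reverses $\theta_{jk}$. Hence the oracle level $t(x)$ does not depend on $\theta$.

Consider $(x,y)\in Q_j'\times B_k'$ with $|f_0(y)-t(x)|\le\mu/2$. Then $y\in\mathsf C^\star(x)$ if and only if $\theta_{jk}=1$, and $|\mathsf p_\theta(y\mid x)-t(x)|\ge\mu/2$. Samples from hypotheses that differ in one sign have Kullback–Leibler divergence at most $Cn\mu^2h^d=Cc_1^2\le1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$.

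Under the uniform prior on $\theta$, every such point therefore lies in $\widehat{\mathsf C}(x)\triangle\mathsf C^\star(x)$ with probability at least $3/8$. Integration and (B.1) give Bayes risks $\gtrsim\mu\log n$ for $\triangle$ and $\gtrsim\mu^2\log n$ for $\mathcal E$.

### B.2. The base densities

**The case $\beta>1$, $d_Y\ge2$.** Let
$$f_0(y):=Z^{-1}\{1+\tfrac12(y_1-y_1^\circ)(y_2-y_2^\circ)\},\qquad\bar t:=1/Z,$$
where $Z$ normalizes $f_0$. The mass of $\{f_0\ge\bar t\}$ is continuous in $y^\circ\in[-\frac12,\frac12]^2$, and it equals $0$ and $1$ at two of the corners. It therefore equals $\gamma_\star$ at an interior point $y^\circ$. Let $\varrho$ be the distance from this point to the boundary.

Let $T$ reflect $(y_1,y_2)$ through $y^\circ$, and take $\chi$ smooth. Put $\vartheta:=\min\{\beta-1,1\}/2$. Center the cubes $B_k$ on the hyperplane $y_1=y_1^\circ$, and let them tile its part $h^\vartheta\le y_2-y_2^\circ\le\varrho$, up to incomplete cubes. Conditions (a) and (b) are immediate.

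On a line with $y_2-y_2^\circ=u$, the slope of $f_0$ is $u/(2Z)$. The perturbation has slope $O(h^{\beta-1})=o(h^\vartheta)$, and it vanishes unless $|u|\ge h^\vartheta$. Thus $\mathsf p_\theta$ is monotone on the line, with absolute slope $\gtrsim|u|$. Integrating $\min\{1,C\epsilon/|u|\}$ over $u$ gives (c).

For $u\ge h^\vartheta$, the set $\{|f_0-t|\le\mu/2\}$ meets the line in an interval of length $\asymp\mu/u$. This interval lies within $O(\mu/u)=o(h)$ of $y_1^\circ$. The left side of (B.1) is therefore $\gtrsim\mu\int_{h^\vartheta}^\varrho du/u\asymp\mu\log n$.

**The case $\beta=1$.** Let $f_0(y):=\varphi(|y_1|)/Z$ and $\bar t:=1/Z$. Here $\varphi$ is continuous, $\varphi(r)=1$, and $\varphi$ has slope $-1/\log n$ on $I:=[r-\sqrt h,r+\sqrt h]$ and slope $-1$ elsewhere. By continuity, we can choose $r$ so that $\{|y_1|\le r\}$ has mass $\gamma_\star$. Since $\frac13\le f_0\le3$, this $r$ stays away from $0$ and $\frac12$, and (b) holds.

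Let $T$ change the sign of $y_1$. Let the $B_k$ be the cubes of a regular grid that lie in $\mathcal Y\cap\{y_1\in I\}$. Take $\chi(z):=\min\{1,4(\frac12-|z|_\infty)_+\}$, so that (a) holds. For $y_1>0$, the set $\{|f_0-t|\le\mu/2\}$ is a slab of width $\asymp\mu\log n\gg h$, within $o(\sqrt h)$ of $y_1=r$. This gives (B.1).

We check (c) on each line. The band $\{|f_0-t|\le\epsilon\}$ has length $\lesssim\epsilon+\min\{\epsilon\log n,\sqrt h\}\lesssim\epsilon\mathfrak L(\epsilon)$ for all $t$. This suffices when $\epsilon\ge\mu$.

Let $\epsilon<\mu$. Along the line, the perturbation is piecewise linear with slopes $0$ and $\pm4c_1$. Because the cubes are aligned, it takes at most three values on its flat pieces. These pieces contribute at most three bands of $f_0$. Each other piece contributes $O(\epsilon)$, and only if its cube meets $\{|f_0-t|\le2\mu\}$. There are $O(\log n)$ such cubes on the line. Since $\log n\lesssim\mathfrak L(\epsilon)$, (c) follows. ∎

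## Appendix C. Proofs for Section 4

An event is called *likely* if its probability is $1-O(n^{-2})$. All losses are bounded, so we may take $n$ large and ignore the complements of likely events.

### C.1. The selection rule

**Lemma C.1.** *(i) If $\|F_j-F\|\le\tau_j$ for all $j\ge j_0$, the output of Lepski's rule is within $3\tau_{j_0}$ of $F$.*

*(ii) Let $\theta>0$ and $A\ge1$. Suppose that $N(F^{\rm int}-F)\le An^{-\theta}$ and $\|F^{\rm sup}-F\|_\infty\le A(\log n/n)^\theta$. Then the clipped function satisfies both bounds with $2A^2$ in place of $A$.*

*Proof.* (i) The index $j_0$ is admissible, so the selected index $\hat\jmath$ has $\tau_{\hat\jmath}\le\tau_{j_0}$. If $\hat\jmath\ge j_0$, its error is at most $\tau_{\hat\jmath}$. Otherwise, its error is at most $\|F_{\hat\jmath}-F_{j_0}\|+\tau_{j_0}\le3\tau_{j_0}$.

(ii) Let $u:=A(\log n/n)^\theta$. Then $u^\varkappa=A^\varkappa n^{-\theta}$, and $(|F^{\rm int}-F^{\rm sup}|-u)_+\le|F^{\rm int}-F|$ pointwise. Since $N$ is monotone in $|g|$, we get $\hat u\le u$. The clipped function is within $\hat u$ of $F^{\rm sup}$ in sup-norm. It is within $\hat u^\varkappa\le A^2n^{-\theta}$ of $F^{\rm int}$ in $N$. ∎

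**Proposition C.2.** *Under Assumptions 2.1 and 2.3, and for any ranking function as in Theorem 4.1, it is likely that*
$$N_{\rm den}(\hat{\mathsf p}-\mathsf p)\lesssim s_n,\quad\|\hat{\mathsf p}-\mathsf p\|_\infty\lesssim\zeta_n,\quad N_{\rm cov}(\widehat Q-Q)\lesssim r_n,\quad\|\widehat Q-Q\|_\infty\lesssim\rho_n.$$

*Proof.* We treat $D=d$ and $D=d_X$ together. For a constant $c_1\le1$ chosen below, let $j_\infty\le j_*$ be the least indices with
$$2^{-j_\infty}\le c_1(\log n/n)^{1/(2\beta+D)},\qquad2^{-j_*}\le c_1n^{-1/(2\beta+D)}.$$
Since $\beta\ge1$, we have $j_*\le J_D$ for large $n$. Consider $j_\infty\le j\le J_D$, and write $h=2^{-j}$. Then $h\le n^{-1/(2\beta+D+1)}$, so $\ell_j$ is bounded. Also $nh^D\ge n^{1/(D+1)}$.

*Step 1: design and bias.* Consider a dyadic cube that meets $\mathcal X_0$, and the Gram matrix of the rescaled monomials on it, divided by $nh^{d_X}$. By Assumption 2.3, its expectation has eigenvalues in $[c,C]$. By Bernstein's inequality and a union bound, it is likely that the same holds for all these matrices. We condition on such covariates and on the earlier parts of the sample.

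The weights then reproduce polynomials of degree $\ell_j$ and are $O(1/(nh^{d_X}))$. At each $x$, only $O(nh^{d_X})$ of them are nonzero. Hence $\nu_j^2\asymp1/(nh^{d_X})$. By scaling, $\kappa_j^2\asymp h^{-d_Y}$ and $\int|\Phi_j(y,y')|\,dy'\le C$.

The maps $x\mapsto\mathsf P_x(A)$ belong to $\mathcal H^\beta(L\lambda(\mathcal Y))$ for all $A$. Taylor expansion to degree $\min\{\ell_j,\lceil\beta\rceil-1\}$ therefore bounds the conditional bias of both estimates, uniformly, by
$$C(h^\beta+h^{\ell_j}+1/n)\lesssim h^\beta+1/n.$$
None of these constants depends on $c_1$.

*Step 2: tails.* The centered summands of the density estimate are $O(1/(nh^d))$. Their total variance is at most $\nu_j^2\kappa_j^2$ times the supremum of $\mathsf p$ over the cube and $\mathcal Y$. Bernstein's inequality on the nets makes it likely that $\|\tilde{\mathsf p}_{J_d}-\mathsf p\|_\infty\le\frac12$. Then $\widehat M$ dominates these suprema for large $n$, and $1\le\widehat M\le\mathsf p_{\max}+2$. In both problems, therefore, $\varsigma_j\asymp(nh^D)^{-1/2}$.

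Choose $c_1$ so that the bias is at most $\varsigma_j$ for $j\ge j_*$, and at most $\varsigma_j\sqrt{\log n}$ for $j\ge j_\infty$.

Let $\xi_j(x,y)$ be the absolute value of the centered density estimate. For the coverage, let $\xi_j(x)$ be the supremum over $v$ of the absolute centered estimate. In both cases,
$$\mathbb P(\xi_j>u\varsigma_j)\le e^{-u^2/4}\qquad(8\le u\le\log n).\tag{C.1}$$
For the density, Bernstein's inequality gives the bound $2e^{-u^2/3}$. For the coverage, the candidate sets at $x$ are nested, so symmetrization and Doob's $L^2$ inequality give $\mathbb E\xi_j\le4\nu_j$. The bounded-differences inequality then gives the bound $e^{-2(u-4)^2}$.

A union bound over the $O(n^d)$ net points makes it likely that
$$\|\xi_j\|_\infty\le2\{(d+3)\log n\}^{1/2}\varsigma_j\qquad\text{for all }j\ge j_\infty.\tag{C.2}$$

*Step 3: weighted norms.* Fix $\omega\in\Omega$, or the constant weight in the coverage problem. Let $\bar\xi:=\min\{\xi_j/\varsigma_j,\log n\}$. By (C.1), $\mathbb E\bar\xi^6\le8^6+384<9^6$.

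Split $\lambda(\mathcal X_0)^{-1}\iint\omega\bar\xi^6$ according to the dyadic cube that contains $[x]$. The terms are conditionally independent, because $\omega$ is computed from $\mathcal D_{\rm pil}$. Their squared ranges sum to $O(h^{d_X}\log^{12}n)$, which is polynomially small. By Hoeffding's inequality, it is likely that the sum is at most $10^6$ for all $j\ge j_\infty$ and all $O(\log^2n)$ weights. On (C.2) the truncation is inactive, so $N(\xi_j)\le10\varsigma_j$.

Adding the bias, we see that Lemma C.1(i) applies to $N$ with $j_0=j_*$, and to the sup-norm with $j_0=j_\infty$. Lemma C.1(ii) with $\theta=\beta/(2\beta+D)$ completes the proof. ∎

### C.2. Proof of Theorem 4.1

Marginal validity follows from the exchangeability of the test score and the calibration scores with covariates in $\mathcal X_0$.

Let $e(x):=\sup_v|\widehat Q(x,v)-Q(x,v)|$. Since $Q(x,\cdot)$ is nondecreasing, $|\hat{\mathsf s}(x,y)-Q(x,R(x,y))|\le e(x)$. Under $\mathsf P_x$, the function $Q(x,\cdot)$ is the continuous distribution function of $R(x,Y)$. Hence $Q(x,R(x,Y))$ is uniform, and
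$$|\mathsf P_x\{\hat{\mathsf s}(x,Y)\le u\}-u|\le e(x)\qquad(0\le u\le1).$$
The distribution function of a calibration score is therefore within $\mathbb E[e(X)\mid X\in\mathcal X_0]\lesssim N_{\rm cov}(\widehat Q-Q)$ of the uniform one.

By Proposition C.2 and the Dvoretzky–Kiefer–Wolfowitz inequality, it is likely that $m\gtrsim n$ and $|\hat\tau-\gamma_\star|\lesssim r_n+\sqrt{\log n/n}\lesssim r_n$. Then $|\hat\gamma(x)-\gamma_\star|\le e(x)+Cr_n$ for all $x\in\mathcal X_0$. Proposition C.2 gives both bounds. ∎

### C.3. Proof of Theorem 4.2

We use (2.1) only at $t=t_\star$, so Lemma 2.4 lets us take $\mathfrak L\equiv1$ when $d_Y=1<\beta$. Write $s=s_n$ and, suppressing $x$,
$$f:=\mathsf p-t_\star,\qquad g:=s+|f|,\qquad e:=\hat{\mathsf p}-\mathsf p,\qquad v_\star:=\lambda(\mathsf C^\star).$$
By (2.1) and a dyadic decomposition,
$$\lambda\{|f|\le\epsilon\}\lesssim(s+\epsilon)\mathfrak L_n\quad(\epsilon\ge0),\qquad\int g^{-2}\,dy\lesssim\mathfrak L_n/s.\tag{C.3}$$
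We work on the likely events of Proposition C.2 and Theorem 4.1.

*Step 1: reduction to the density error.* Let $\Delta(x):=\int(2|e|-|f|)_+\,dy$. By (C.3), $\Delta\lesssim\zeta_n^2\mathfrak L_n$. The set $A:=\mathcal U_x(v_\star)$ has the same volume as $\mathsf C^\star$ and at least the same $\hat{\mathsf p}$-mass. Hence
$$D_{t_\star}(A)=\gamma_\star-\mathsf P_x(A)\le\int_{A\triangle\mathsf C^\star}|e|.$$
It follows that $D_{t_\star}(A)\le\int_{A\triangle\mathsf C^\star}(2|e|-|f|)\le\Delta$.

The sets $A$ and $\widehat{\mathsf C}$ are nested super-level sets of $\hat{\mathsf p}$, up to ties. Their coverages are within $C\zeta_n$ of $\gamma_\star$. By (2.2) and Lemma A.1(i), their levels are within $C\zeta_n$ of $t_\star$. On $A\triangle\widehat{\mathsf C}$ we thus have $|f|\lesssim\zeta_n$ and $\mathsf p\ge\varepsilon_0/2$. Consequently,
$$\lambda(A\triangle\widehat{\mathsf C})\lesssim|\mathsf P_x(A)-\hat\gamma|\lesssim\Delta+\rho_n,$$
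and
$$\mathcal E(\widehat{\mathsf C})\lesssim D_{t_\star}(A)+\zeta_n\lambda(A\triangle\widehat{\mathsf C})\lesssim\Delta+\zeta_n\rho_n.\tag{C.4}$$
Since $\zeta_n\rho_n=o(s^2)$, this proves the uniform bound.

*Step 2: the pilot locates the level set.* Take $\omega=\omega_{j_*,b}$ with $b\asymp s\mathfrak L_n$, and drop the index $j_*$. In this step, expectations are over the pilot responses, given pilot covariates as in Step 1 of Proposition C.2. By Rosenthal's inequality, $\tilde e:=\tilde{\mathsf p}-\mathsf p$ satisfies $\mathbb E\tilde e(x,y)^4\lesssim s^4$ everywhere.

Let $\mathfrak m(v):=\max_{\lambda(A)=v}\mathsf P_x(A)$. Then $\mathfrak m(v)\le\gamma_\star+t_\star(v-v_\star)$ for all $v$. By (2.2), the set $\{-\varepsilon_0/2\le f<0\}$ has volume at least $c$. Hence $\mathfrak m(v)\ge\gamma_\star+\varepsilon_0(v-v_\star)/2$ for $v_\star\le v\le v_\star+c$. Replacing $\mathsf p$ by $\tilde{\mathsf p}$ changes $\mathfrak m$ by at most $\int|\tilde e|\,dy$. Since $\tilde v$ is bounded,
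$$|\tilde v-v_\star|\lesssim\int|\tilde e|\,dy.$$

Next, $\widetilde R(x,y)$ is the volume of a set $B$ between $\{\tilde{\mathsf p}>\tilde{\mathsf p}(y)\}$ and $\{\tilde{\mathsf p}\ge\tilde{\mathsf p}(y)\}$. Every $y'\in B\triangle\mathsf C^\star$ satisfies $|f(y')|\le|\tilde e(y')|+|f(y)|+|\tilde e(y)|$. Therefore
$$\begin{aligned}|\widetilde R(x,y)-v_\star|&\le\lambda\{y':|f(y')|\le2|f(y)|+2|\tilde e(y)|\}+\lambda\{|f|\le2|\tilde e|\}\\&\lesssim\{g(y)+|\tilde e(y)|\}\mathfrak L_n+\int(s+2|\tilde e|)^2g^{-2}\,dy'.\end{aligned}$$
By Minkowski's inequality and (C.3), the last integral has root mean square $\lesssim s\mathfrak L_n$. Hence $\mathbb E(b+|\widetilde R-\tilde v|)^2\lesssim g^2\mathfrak L_n^2$, that is, $\mathbb E[1/\omega]\lesssim g^2\mathfrak L_n/s$. By (C.3) again,
$$\Xi:=\iint g^{-4}\omega^{-1}\,dy\,dx\qquad\text{satisfies}\qquad\mathbb E\,\Xi\lesssim\mathfrak L_n^2/s^2.$$

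*Step 3: conclusion.* If $|e|>s$ and $|f|\le2|e|$, then $g\le3|e|$. Thus
$$(2|e|-|f|)_+\le2s\mathbf 1\{|f|\le2s\}+18|e|^3g^{-2}.$$
By (C.3) and the Cauchy–Schwarz inequality,
$$\int_{\mathcal X_0}\Delta\,dx\lesssim s^2\mathfrak L_n+N_{\rm den}(e)^3\,\Xi^{1/2}\lesssim s^2\mathfrak L_n+s^3\,\Xi^{1/2}.$$
Step 2 and (C.4) give the bound on the expected excess mass. The bound on the symmetric difference follows from
$$\lambda(\widehat{\mathsf C}\triangle\mathsf C^\star)\le\lambda\{|f|\le s\}+D_{t_\star}(\widehat{\mathsf C})/s.\qquad∎$$

## Appendix D. Proofs for Section 5

### D.1. Proof of Theorem 5.1

*Step 1: the hypotheses.* Write $y=(y_1,y')\in[-\frac12,\frac12]^{d_Y}$. Integrals over $y'$ are omitted when $d_Y=1$. Let $f_0(y):=\varphi(y_1):=\frac{13}{12}-y_1^2$. Its oracle set is $\{|y_1|\le r\}$ for some $0<r<\frac12$, and $\bar t=\varphi(r)$. Fix a compact interval $I\subset(-\frac12,0)$ with $-r$ in its interior.

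Let $\chi$ be smooth, supported in $[-4,4]^d$ and equal to one on $[-1,1]^d$, with zero integral in the variable $y_1$. For a bandwidth $h$ chosen below, let $z_k$ range over the points of $h\mathbb Z^d\cap[-2,2]^d$ whose $y_1$-coordinate is within $h$ of $I$. With $\chi_k(z):=\chi((z-z_k)/h)$ and $\mu:=c_1h^\beta$, put
$$\mathsf p_\theta(y\mid x):=\varphi(y_1)+\mu\sum_k\theta_k\chi_k(x,y),\qquad\theta_k\in[-1,1].$$
The supports have bounded overlap, so the perturbation is $O(\mu)$ and has Hölder norm $O(c_1)$. For small $c_1$, we have $\partial_{y_1}\mathsf p_\theta\ge c$ when $y_1\in I$. When $y_1\in-I$, we have $\mathsf p_\theta=\varphi$. Lemma B.1 thus applies with $\mathfrak L\equiv1$, and all hypotheses belong to $\mathcal P_\beta$.

*Step 2: elimination of the level.* Fix $x\in\mathcal X_0$. By (2.2), (2.3) and the definition of $\mathcal S$, we have $\mathcal S(\widehat{\mathsf C})\gtrsim D_t(\widehat{\mathsf C})$ for some $t$ with $|t-t_\star|\le\varepsilon_0/4$. Since $\varepsilon_0$ is small, on each line $\mathsf p_\theta$ crosses $t$ at one point $u(y')\in I$ and at a point $w\in-I$ that does not depend on $y'$. For small $c_1$, we have $|u(y')+w|\le C\mu\le h/2$.

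Let $\widehat{\mathsf C}_{y'}$ be the section of $\widehat{\mathsf C}(x)$ along the line. Define the statistics
$$\hat u(y'):=\max I-\lambda(\widehat{\mathsf C}_{y'}\cap I),\qquad\hat w(y'):=\min(-I)+\lambda(\widehat{\mathsf C}_{y'}\cap(-I)),$$
and $\bar w:=\int\hat w\,dy'$. Within $I$, the section and $\{\mathsf p_\theta\ge t\}$ differ on a set of length at least $|\hat u-u|$. There, $|\mathsf p_\theta-t|\ge c|y_1-u|$. The same reasoning applies on $-I$. By Jensen's inequality,
$$\mathcal S(\widehat{\mathsf C})\gtrsim\int(\hat u-u)^2\,dy'+(\bar w-w)^2.$$

Let $\bar u(y')$ be the projection of $\hat u(y')$ onto $I\cap[-\bar w-h/2,-\bar w+h/2]$. Then $|\bar u-u|\le|\hat u-u|+|\bar w-w|$. Since $\mathsf p_\theta(u,y'\mid x)=\varphi(w)$ and the densities are Lipschitz,
$$\mathcal S(\widehat{\mathsf C})\gtrsim\int\mathrm{Err}(y')^2\,dy',\qquad\mathrm{Err}(y'):=\mathsf p_\theta(\bar u(y'),y'\mid x)-\varphi(\bar w).\tag{D.1}$$
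The level $t$ no longer appears. Let $\hat k(y')$ index the lattice point nearest to $(x,-\bar w,y')$. It is a statistic, and $\chi_{\hat k(y')}(x,\bar u(y'),y')=1$. For fixed data, $\mathrm{Err}(y')$ is therefore affine in $\theta$, with slope $\mu$ in the coordinate $\hat k(y')$.

*Step 3: integration by parts under the posterior.* Give the $\theta_k$ independent priors with density proportional to $(1-u^2)^q$, where $q\ge4$. Let $U(\theta)$ be the negative log-posterior given the data $Z_i=(X_i,Y_i)$ and the auxiliary randomness. Then
$$\partial_k^2U=\mu^2\sum_i\frac{\chi_k(Z_i)^2}{\mathsf p_\theta(Z_i)^2}+V(\theta_k),\qquad V(u):=\frac{2q(1+u^2)}{(1-u^2)^2}.$$
Under the posterior, the index $k=\hat k(y')$ is fixed. Integration by parts in $\theta_k$ has no boundary terms and gives
$$\mathbb E[\mathrm{Err}(y')\,\partial_kU\mid\text{data}]=\mu,\qquad\mathbb E[(\partial_kU)^2\mid\text{data}]=\mathbb E[\partial_k^2U\mid\text{data}].$$

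For each choice of $h$ below, there are $O(n)$ bumps and $nh^d$ grows polynomially. Hence, with probability $1-O(n^{-4})$, every bump has $O(nh^d)$ observations in its support. The Cauchy–Schwarz inequality and (D.1) yield
$$\mathbb E\,\mathcal S(\widehat{\mathsf C}(x))\gtrsim\frac{\mu^2}{n\mu^2h^d+\mathcal V},\qquad\mathcal V:=\mathbb E\int V(\theta_{\hat k(y')})\,dy'.\tag{D.2}$$
The prior does not depend on $x$, so (D.2) can be integrated over $\mathcal X_0$.

*Step 4: $d_Y\ge2$.* Take $q=4$ and $h=n^{-1/(2\beta+d)}$. Then $V(\theta_k)$ has finite variance. Only the $y_1$-coordinate of $z_{\hat k(y')}$ depends on the data. It is the same for all $y'$ and has $O(1/h)$ possible values.

For each of these values, the integral in (D.2) is a convex combination of independent copies of $V(\theta_k)$, with weights at most $h^{d_Y-1}\le h$. Its variance is $O(h)$. The expected maximum of the $O(1/h)$ integrals is therefore bounded. Thus $\mathcal V\lesssim1$, and (D.2) is $\gtrsim s_n^2$.

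*Step 5: $d_Y=1$ and $2\beta\ge d$.* Take $q=\lceil10\log n\rceil$ and $h=(\log n/n)^{1/(2\beta+d)}$. Then $n\mu^2h^d\lesssim\log n$, and
$$\mathcal V\le V(\tfrac12)+\sum_k\mathbb E[V(\theta_k);|\theta_k|>\tfrac12]\lesssim q+nq^2(3/4)^q\lesssim\log n.$$
Thus (D.2) is $\gtrsim\zeta_n^2/\log n=\psi_n$.

*Step 6: $d_Y=1$ and $2\beta<d$.* Take $q=4$ and $h=(n\log n)^{-1/(2\beta+d)}$, so that $n\mu^2h^d\lesssim1/\log n$. Consider the log-likelihood as a function of the $k$-th coordinate, with the other coordinates at their true values.

Its derivative at $\theta_k$ is a sum of independent centered terms of size $O(\mu)$, with total variance $O(1/\log n)$. By Bernstein's inequality, this derivative is bounded by a constant with probability $1-O(n^{-4})$. With the same probability, the second derivative is bounded on $[-1,1]$.

Let $\mathcal G_k$ be the event that this function oscillates by at most a large constant $C$ on $[-1,1]$. Then $\mathbb P(\mathcal G_k^c)\lesssim n^{-4}$. Both $\mathcal G_k$ and $\{\hat k=k\}$ are determined by the data and $(\theta_l)_{l\ne k}$. Given these, on $\mathcal G_k$, the conditional density of $\theta_k$ is at most $e^C$ times the prior density. Therefore
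$$\mathcal V\le e^C\,\mathbb EV(\theta_1)+\sum_k\{\mathbb EV(\theta_k)^2\,\mathbb P(\mathcal G_k^c)\}^{1/2}\lesssim1.$$
Thus (D.2) is $\gtrsim\mu^2\asymp\psi_n$. ∎

### D.2. Proof of Theorem 5.2(i)

Let $\hat t(x)$ be the level at which Algorithm 1 cuts $\hat{\mathsf p}$. By Step 1 of Section C.3, it is likely that $\|\hat t-t_\star\|_\infty\lesssim\zeta_n$. Output $\{\hat{\mathsf p}(\cdot\mid x)\ge\hat t(x)+U\}$, where $U$ is independent and uniform on $[0,\varepsilon_1]$. For a small constant $\varepsilon_1$, (2.1) shows that the coverage is in the window. By Fubini's theorem,
$$\int_{\mathbb R}D_t(\{\hat{\mathsf p}\ge t\})\,dt=\frac12\int(\hat{\mathsf p}-\mathsf p)^2\,dy.$$
The family $\Omega$ contains the constant weight. By (2.3), the integrated shape loss, averaged over $U$, is therefore $\lesssim N_{\rm den}(\hat{\mathsf p}-\mathsf p)^2\lesssim s_n^2$. ∎

### D.3. Estimation at points of one's choice

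Let $h_0:=(\log n/n)^{1/(2\beta+d)}$. Let $\bar\psi_n:=\psi_n$ if $2\beta\ne d$, and $\bar\psi_n:=\psi_n(\log\log n)^3$ if $2\beta=d$.

**Lemma D.1.** *Suppose we observe two independent samples of size $n$ from a density $p\le\mathsf p_{\max}$ on $\mathbb R^d$. Let $z_{km}$, for $k\le M$ and $m\le K_k$, be given points, where $M\gtrsim1/h_0$ and $K_k\le K$ for a constant $K$. Suppose that the cubes $z_{km}+[-h_0,h_0]^d$ are disjoint and that $p\in\mathcal H^\beta(L)$ on each. Then there are a randomized index $\hat k$ and estimates $\hat p_m$ with*
$$\mathbb E\sum_{m\le K_{\hat k}}\{\hat p_m-p(z_{\hat km})\}^2\lesssim\bar\psi_n.$$

*Proof. Step 1: scales.* Let
$$h_j:=2^{-j}h_0,\qquad\mu_j:=h_j^\beta,\qquad\sigma_j:=(nh_j^d)^{-1/2},\qquad b_j:=\mu_j\sigma_j/\sqrt{\log n}.$$
Let $J\asymp\log\log n$ be the first index with $h_J\le(n\log n)^{-1/(2\beta+d)}$. The sequence $b_j$ is geometric with ratio $2^{d/2-\beta}$. Its endpoints are $b_0=\sigma_0^2$ and $b_J\asymp\mu_J^2$, and the larger of these is $\asymp\psi_n$. Hence $B:=\sum_{j=0}^Jb_j^{1/3}$ satisfies $B^3\asymp\bar\psi_n$.

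Let $\mathcal K$ be a bounded kernel of order $\lceil\beta\rceil$ supported in $[-1,1]^d$, and let $\mathcal K_h:=h^{-d}\mathcal K(\cdot/h)$. For $1\le j\le J$, put
$$\phi_{kmj}:=(\mathcal K_{h_j}-\mathcal K_{h_{j-1}})(\cdot-z_{km}),\qquad\theta_{kmj}:=\int\phi_{kmj}\,p,$$
with $\phi_{kmj}:=0$ for $K_k<m\le K$. Then $|\theta_{kmj}|\lesssim\mu_j$ and $\int\phi_{kmj}^2p\lesssim n\sigma_j^2$. By telescoping,
$$p(z_{km})=\int\mathcal K_{h_0}(\cdot-z_{km})\,p+\sum_{j=1}^J\theta_{kmj}+O(\mu_J).\tag{D.3}$$

*Step 2: a random tilt.* For a small constant $\varepsilon$, let $a_j:=\varepsilon b_j^{1/3}/B$ and $\Lambda_j:=a_j\sqrt{\log n}/\sigma_j$. Draw $\xi_{mj}$ independently and uniformly from $[0,\Lambda_j]$. Define
$$u_k:=\sum_{m,j}\xi_{mj}\theta_{kmj},\qquad T:=\sum_ke^{u_k},\qquad\pi_k:=e^{u_k}/T,\qquad\bar\theta_{mj}:=\sum_k\pi_k\theta_{kmj}.$$
Since $\mu_j/\sigma_j\le\sqrt{\log n}$, we have $|u_k|\le C\varepsilon\log n$. Hence $\max_k\pi_k\le n^{C\varepsilon}/M$.

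The derivative of $\bar\theta_{mj}$ in $\xi_{mj}$ is the variance of $\theta_{kmj}$ under $\pi$. Since $|\bar\theta_{mj}|\lesssim\mu_j$, integration over $\xi_{mj}$ gives
$$\mathbb E\sum_k\pi_k(\theta_{kmj}-\bar\theta_{mj})^2\lesssim\mu_j/\Lambda_j=b_j/a_j.\tag{D.4}$$

*Step 3: sampling from the tilt.* The distribution $\pi$ is unknown, but the first sample allows us to imitate it. Put
$$g_k:=\frac1n\sum_{m,j}\xi_{mj}\phi_{kmj},\qquad W_k:=\prod_{i\le n}\{1+g_k(Z_i)\},\qquad W:=\sum_kW_k.$$
We have $\|g_k\|_\infty\lesssim\sigma_J\sqrt{\log n}\to0$, so $W_k>0$. Draw $\hat k$ with probabilities $\hat\pi_k:=W_k/W$.

Condition on the $\xi_{mj}$. We have $n\int g_kp=u_k$ and $n\int g_k^2p\le C\varepsilon^2\log n$. Also $g_kg_l=0$ for $k\ne l$. Consequently,
$$\Big(1-\frac{C\log^2n}n\Big)e^{u_k}\le\mathbb EW_k\le e^{u_k},\qquad\mathbb EW_kW_l\le e^{u_k+u_l},\qquad\mathbb EW_k^2\le n^{C\varepsilon^2}e^{2u_k}.$$
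Since $M$ grows polynomially, a small $\varepsilon$ gives $\sum_k\mathbb EW_k^2\lesssim n^{-c}T^2$ and $\operatorname{Var}W\lesssim n^{-c}T^2$. By Chebyshev's inequality, $\mathbb P(W<T/2)\lesssim n^{-c}$. Therefore, for any numbers $F_k\ge0$,
$$\mathbb EF_{\hat k}\le2\sum_k\pi_kF_k+Cn^{-c}\max_kF_k,\qquad\mathbb E\sum_k\hat\pi_k^2\lesssim n^{-c}.\tag{D.5}$$

*Step 4: the estimates.* Let $P_n'$ be the empirical measure of the second sample, and put
$$\hat p_m:=P_n'\mathcal K_{h_0}(\cdot-z_{\hat km})+\sum_{j=1}^JP_n'\Big(\sum_k\hat\pi_k\phi_{kmj}\Big).$$
Given everything except the second sample, the first term has variance $O(\sigma_0^2)$. The $j$-th summand has mean $\sum_k\hat\pi_k\theta_{kmj}$. Because the supports are disjoint, its variance is $O(\sigma_j^2\sum_k\hat\pi_k^2)$.

This mean is the conditional expectation of $\theta_{\hat kmj}$ given the first sample and the $\xi$'s. It is therefore at least as close to $\theta_{\hat kmj}$ in mean square as $\bar\theta_{mj}$ is. By (D.3)–(D.5), the root mean square error of $\hat p_m$ on $\{m\le K_{\hat k}\}$ is at most a constant times
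$$\sigma_0+\mu_J+\sum_j(b_j/a_j)^{1/2}+n^{-c}\sum_j(\mu_j+\sigma_j).$$
The first three terms are $O(B^{3/2})$. The last is negligible, because all $\mu_j$ and $\sigma_j$ are within powers of $\log n$ of $s_n$. ∎

### D.4. Proof of Theorem 5.2(ii)

We may assume that three independent samples of size $n$ are available. Since the design is uniform, $\mathsf p$ is also the joint density of $(X,Y)$.

*Step 1: a pilot in the class.* Fix a finite $1/n$-net, in sup-norm, of the densities of $\mathcal P_\beta$, with elements in the class. Compute $\hat{\mathsf p}$ on the first sample, and let $\tilde{\mathsf p}$ be the element of the net closest to it on $\mathcal X_0\times\mathcal Y$. By Proposition C.2, it is likely that $|\tilde{\mathsf p}-\mathsf p|\le\eta:=C\zeta_n$ there. We condition on such a pilot, fix $x\in\mathcal X_0$ and suppress it.

By Lemma A.1(ii), the oracle level $\tilde t$ of $\tilde{\mathsf p}$ is within $C\eta$ of $t_\star$. Let $e:=\mathsf p-\tilde{\mathsf p}$ and $b:=\min\{\beta,2\}-1$. Comparing $e'$ with a difference quotient of step $\eta^{1/2}$ gives $\|e'\|_\infty\lesssim\eta^{b/2}$.

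*Step 2: candidate levels.* Let $\varepsilon_1$ be a small constant. Take levels spaced by $3Lh_0$ in $[\tilde t,\tilde t+\varepsilon_1]$. Discard those within $3Lh_0$ of the values of $\tilde{\mathsf p}$ at the endpoints of $\mathcal Y$. This leaves $M\asymp1/h_0$ levels $t_k$. Let $y_{km}$ be the solutions of $\tilde{\mathsf p}(y)=t_k$; there is at least one, by (2.2) and continuity.

By Lemma 2.4, solutions for the same level are at least $\varepsilon_0/(2L)$ apart, so their number is bounded. Since $|\tilde{\mathsf p}'|\le L$, solutions for different levels are at least $3h_0$ apart. They are also at least $3h_0$ from the endpoints. Lemma D.1 thus applies to the points $(x,y_{km})$ and the two remaining samples.

*Step 3: the set.* Write $t:=t_{\hat k}$ and $y_m:=y_{\hat km}$. Let $\hat e_m$ be $\hat p_m-t$ clipped to $[-\eta,\eta]$. Since $e(y_m)=\mathsf p(y_m)-t$ lies in this interval,
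$$\mathbb E\max_m|\hat e_m-e(y_m)|^2\lesssim\bar\psi_n.$$
Let $\hat a(y):=\tilde{\mathsf p}(y)+\hat e_m$, where $y_m$ is the solution nearest to $y$. Output $\widehat{\mathsf C}(x):=\{\hat a\ge t\}$. All these operations are Borel in $x$. Since $|\hat a-\mathsf p|\le2\eta$, Lemma 2.4 shows that the coverage is in the window if $\varepsilon_1$ is small.

Let $y\in\widehat{\mathsf C}\triangle\{\mathsf p\ge t\}$. Then $|\mathsf p(y)-t|\le|\hat a(y)-\mathsf p(y)|\le2\eta$, so $|\tilde{\mathsf p}(y)-t|\le3\eta$. Near $y$, the pilot is monotone with absolute slope at least $c$. Moving from $y$ in the appropriate direction, it reaches $t$ within distance $C\eta$. No endpoint of $\mathcal Y$ intervenes, because $\eta\ll h_0$ for $\beta>1$. Hence
$$|\mathsf p(y)-t|\le|\hat a(y)-\mathsf p(y)|\le\delta:=\max_m|\hat e_m-e(y_m)|+C\eta^{1+b/2}.$$
By (2.3) and Lemma 2.4,
$$\mathcal S(\widehat{\mathsf C})\lesssim D_t(\widehat{\mathsf C})\le\delta\,\lambda\{|\mathsf p-t|\le\delta\}\lesssim\delta^2.$$
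Since $\eta^{2+b}=o(\psi_n)$, we have $\mathbb E\delta^2\lesssim\bar\psi_n$. Integration over $x$ completes the proof. ∎
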